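\documentclass[10pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[The spectral type of flows of periodic type]{The spectral type of smooth area-preserving flows of periodic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth area-preserving flows with non-degenerate saddles whose orbit foliation is invariant under a pseudo-Anosov map. We prove that they have singular spectrum, and are spectrally disjoint from all mixing flows, under two algebraic conditions on the action of this map on homology. The conditions hold whenever its characteristic polynomial is irreducible, and for all flows of hyperbolic periodic type in genus two. Singularity was known for almost every flow, through rigidity times which the self-similar case does not provide. We use instead an analytic continuation in the frequency, which reduces the question to the linear flow.
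\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine the spectral type of smooth area-preserving flows with a self-similar orbit foliation. We first fix the vocabulary and review what is known. The results are stated in Subsection~\ref{ss.results}.

\subsection{Flows of periodic type}

Let $M$ be a closed oriented surface with a smooth area form. A smooth area-preserving flow on $M$ is locally Hamiltonian, and its orbits form a measured foliation. All fixed points will be non-degenerate saddles.

\begin{definition}[cf.~\cite{FU}]
The flow is \emph{of periodic type} if a homeomorphism sends its measured foliation to the vertical foliation of a translation surface $(M,\omega)$ having an affine automorphism $\varphi$ with derivative $\mathrm{diag}(\theta,\theta^{-1})$, $\theta>1$. It is \emph{of hyperbolic periodic type} if moreover $\varphi$ has no eigenvalue of modulus one on $H_1(M,\R)$.
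\end{definition}

Only the foliation is self-similar. The area form, hence the speed of the flow, is arbitrary. We will use two conditions, both inherited by the powers of $\varphi$:
\begin{itemize}
\item[(H1)] every eigenvalue of modulus one of $\varphi$ on $H_1(M,\R)$ is a Galois conjugate of $\theta$;
\item[(H2)] $\theta^{-1}$ is a Galois conjugate of $\theta$.
\end{itemize}

\subsection{Special flows and admissible roofs}\label{ss.special}

Let $(M,\omega,\varphi)$ be as above, with zeros of any order allowed. Let $\Sigma\neq\emptyset$ be a finite $\varphi$-invariant set containing the zeros. After passing to a power, $\varphi$ fixes every point of $\Sigma$ and every separatrix. There are no horizontal or vertical saddle connections.

We use a Markov partition of the usual kind (see~\cite{FLP}). Draw an initial segment of each horizontal separatrix. Draw each vertical separatrix until it first meets one of these segments; this gives disjoint stars $\cV_p$, $p\in\Sigma$, with union $\cV$. Then prolong each horizontal segment until it next meets $\cV$. We call the resulting horizontal segments \emph{prongs}, and denote their disjoint union by $I$. Each prong carries the horizontal coordinate $x$ which vanishes at its origin in $\Sigma$.

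The complement of $I\cup\cV$ consists of finitely many open rectangles $R_a$, with bases $I_a$ and heights $h_a$. The return map $T:I\to I$ of the vertical linear flow is a translation on each $I_a$. Its return time is the function $h$ equal to $h_a$ on $I_a$.

\begin{definition}
A function $r$ on $I$ is an \emph{admissible roof} if $\inf r>0$ and $r=\Lambda\circ T+q$, where $q$ is absolutely continuous on the closure of each $I_a$, and
$$\Lambda(x)=-C_p\log|x|\quad\text{on the prongs issued from }p,$$
for some constants $C_p\geq0$.
\end{definition}

A smooth flow of periodic type is isomorphic to the special flow over $T$ under an admissible roof: see Appendix~\ref{a.roof}. The case $C_p=0$ contains the Lipschitz time changes of the linear flow, and the von Neumann flows over $T$ (those with $\int q'\neq0$).

\subsection{The spectral type of surface flows}

For a unitary flow $(V_t)$, the \emph{spectral measure} $\sigma$ of a vector $f$ is defined by $\langle V_tf,f\rangle=\int e^{its}\,d\sigma(s)$. We call $f$ a \emph{Rajchman vector} if $\langle V_tf,f\rangle\to0$ as $|t|\to\infty$. In that case $\sigma$ has no atom, and the Fourier transform of every finite measure $\sigma'\ll\sigma$ vanishes at infinity. Hence a measure-preserving flow without non-zero Rajchman vectors has singular spectrum and is spectrally disjoint from all mixing flows.

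The problem of the spectral type of smooth surface flows appears in Katok and Thouvenot~\cite[\S6]{KT}. For symmetric logarithmic roofs over general interval exchanges, it is Question~5 of Kanigowski and Lema\'nczyk~\cite{KL}. Ulcigrai~\cite{U} proved that a typical minimal flow with non-degenerate saddles is not mixing, and Chaika and Wright~\cite{CW} found a mixing one.

Singularity of the spectrum was obtained by Fr\k{a}czek and Lema\'nczyk~\cite{FL} over almost every rotation, and by Chaika, Fr\k{a}czek, Kanigowski and Ulcigrai~\cite{CFKU} for typical genus two flows with isomorphic saddles. The closest result to ours is that of Fr\k{a}czek, Kanigowski and Ulcigrai~\cite{FKU}, who treat typical minimal flows in every genus. These proofs combine rigidity times of the base with exponential tails for Birkhoff sums of the roof. In higher genus the rigidity times come from unbounded excursions of the renormalization, which are absent in periodic type. Over interval exchanges of bounded type, mild mixing was proved by Kanigowski and Ku{\l}aga-Przymus~\cite{KK}.

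For self-similar systems with \emph{piecewise constant} roofs, there are sufficient conditions for singularity in terms of twisted renormalization matrices \cite{BGM,BeS,BS1,BS2,RS}. They do not apply to the roofs of smooth flows, whose twisted renormalization is infinite-dimensional.

\subsection{Statement of the results}\label{ss.results}

\begin{theorem}\label{t.A}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item For every admissible roof, the special flow over $T$ has no non-zero Rajchman vector.
\item Every smooth area-preserving flow of periodic type associated with $\varphi$ has singular spectrum and is spectrally disjoint from all mixing flows.
\end{enumerate}
\end{theorem}

\begin{corollary}
A smooth area-preserving flow of periodic type has singular spectrum in each of the following cases:
\begin{enumerate}
\item the characteristic polynomial of $\varphi$ on $H_1(M,\Z)$ is irreducible;
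\item the flow is of hyperbolic periodic type and the minimal polynomial of $\theta$ is reciprocal;
\item the flow is of hyperbolic periodic type and $M$ has genus two.
\end{enumerate}
\end{corollary}

The first two cases are immediate. In the third, $\theta$ is a unit of degree $4$ or $2$, and (H2) holds for $\varphi^2$.

The main step is the following reduction to the linear flow.

\begin{theorem}\label{t.B}
Assume {\rm(H1)}. If the special flow under some admissible roof has a non-zero Rajchman vector, then the vertical linear flow of $(M,\omega)$ has a non-zero vector with absolutely continuous spectral measure.
\end{theorem}

To prove it, we magnify the spectral measure near a frequency $\lambda$ in its support. The limit is a twisted linear flow which is exactly self-similar and has a Lebesgue component. This property is equivalent to the solvability of a linear system with finitely many unknowns, analytic in $\lambda$. It can therefore be continued to $\lambda=0$, where the twist disappears.

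\begin{remark}
We do not treat the maps $\varphi$ for which (H1) or (H2) fails, nor general interval exchanges of bounded type. Condition (H1) is used only in Lemma~\ref{l.roof}, and (H2) only in Lemma~\ref{l.tau}.
\end{remark}

\begin{remark}
Special Birkhoff sums, their correction by step functions and the boundary operator come from Marmi, Moussa and Yoccoz~\cite{MMY1,MMY2}, and from~\cite{FU} in the presence of logarithms. Our operators $L_\lambda$ are infinite-dimensional versions of the twisted cocycles of~\cite{BS1,Fo}. Berlinkov and Solomyak~\cite{BeS} already tested absolute continuity at the trivial twist, for substitutions of constant length. Analyticity in the frequency is used, in a different way, in the criteria of~\cite{FL,CFKU}.
\end{remark}

\section{Proof of Theorem~\ref{t.B}}

In Subsection~\ref{ss.roof} we find the limit $\psi$ of the renormalized roofs. Subsections~\ref{ss.twisted} and~\ref{ss.operators} introduce the twisted flows and their renormalization operators. Subsection~\ref{ss.compare} compares the time of the special flow with the flat time. The magnification is carried out in Subsection~\ref{ss.magnify}, and the analytic continuation in Subsection~\ref{ss.continue}.

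Fix an admissible roof $r=\Lambda\circ T+q$. Rescaling the vertical coordinate, we assume $\int h=\int r$. Passing to a power of $\varphi$, we assume that its eigenvalues on $H_1(M,\R)$ generate a torsion-free multiplicative group. Birkhoff sums over $T$ are written $\alpha^{(n)}$, $n\in\Z$.

\subsection{The renormalized roofs}\label{ss.roof}

On $I$, the map $\varphi^{-1}$ is $x\mapsto x/\theta$. For $x\in I_a$, the point $x/\theta$ first returns to $I/\theta$ after $N_a$ iterates of $T$, at the point $(Tx)/\theta$. Since $\varphi(\cV)\subset\cV$, the maps
$$\kappa_{a,i}(x)=T^i(x/\theta),\qquad 0\leq i<N_a,$$
are affine on $I_a$ with slope $\theta^{-1}$. Each image lies in one interval $I_b$, and these images partition $I$. Passing again to a power, we assume that for each $a$ the images meet every $I_b$. Put
$$\cS\alpha=\sum_{i<N_a}\alpha\circ\kappa_{a,i}\ \text{ on }I_a,\qquad D=\theta^{-1}\cS .$$
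Then $(\cS\alpha)'=D(\alpha')$ and $Dh=h$. The operator $D$ is the transfer operator of a mixing piecewise affine Markov map. Thus $D^k\alpha\to(\int\alpha/\int h)\,h$ in $L^1$ for $\alpha\in L^1$. The convergence is uniform and exponentially fast when $\alpha$ is Lipschitz on each $I_a$.

A \emph{step function} is a function constant on each $I_a$. It is \emph{trivial} if it equals $u\circ T-u$ with $u$ constant on each prong. The graph whose vertices are the prongs and whose edges are the rectangles is homotopy equivalent to $M-\Sigma$. So step functions modulo trivial ones form $H^1(M-\Sigma,\R)$. On this space $\cS$ induces $A=(\varphi^{-1})^*$, and $h$ represents $\Im\omega$. We write $W^{1,1}$ for the space of functions absolutely continuous on the closure of each $I_a$.

\begin{lemma}\label{l.roof}
There are a function $\psi=\Lambda\circ T+q_*$ with $q_*$ Lipschitz on each $I_a$, a function $u$ constant on each prong, and step functions $\Xi_k$, with the following properties.
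\begin{enumerate}
\item $\cS\psi=\psi+u\circ T-u$.
\item $\cS^kr=\psi+\Xi_k+\varepsilon_k$, where $\varepsilon_k\to0$ in $W^{1,1}$.
\item There is an infinite set $K\subset\mathbb N$ such that, for every $\delta\in H_1(M-\Sigma,\Z)$, the sequence $|\langle\Xi_k,\delta\rangle|$ tends either to $0$ or to $\infty$ along $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertical side of a rectangle lies in one star $\cV_p$. For $\alpha\in W^{1,1}$, let $\partial_p\alpha$ be the sum of the values of $\alpha|_{I_a}$ at the feet of the sides lying in $\cV_p$, with sign $+$ for right sides and $-$ for left sides. Then $\sum_p\partial_p\alpha=\int\alpha'$. Also $\partial_p\cS\alpha=\partial_p\alpha$, because the endpoints of the intervals $\kappa_{a,i}(I_a)$ interior to some $I_b$ cancel in pairs. For a step function, $\partial_p$ is, up to sign, the period around $p$. Hence the common kernel of the $\partial_p$ in $H^1(M-\Sigma,\R)$ is $H^1(M,\R)$. We write $\partial=(\partial_p)_p$.

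Let $e=\cS(\Lambda\circ T)-\Lambda\circ T$. For $1\leq i<N_a$ the point $\kappa_{a,i}(x)$ lies outside $I/\theta$, so $e$ is smooth on the closure of each $I_a$. We claim that $\partial e=0$. Put $\Lambda_\epsilon=-C_p\log\max(|x|,\epsilon)$. For small $\epsilon$,
$$\cS(\Lambda_\epsilon\circ T)=\Lambda_{\theta\epsilon}\circ T+e .$$
Moreover $\partial_p(\Lambda_\epsilon\circ T)$ does not depend on $\epsilon$: the only terms involving $\epsilon$ come from the upper corners at $p$, and there are as many left ones as right ones. The claim follows. In particular $\int e'=0$.

The functions $q_k=\cS^kr-\Lambda\circ T$ satisfy $q_{k+1}=\cS q_k+e$. Therefore $\partial q_k=\partial q$, and
$$q_k'=D^kq'+\sum_{j<k}D^je'$$
converges in $L^1$ to a bounded function. Let $q_*$ be a primitive of this limit on each $I_a$. Then (2) holds for suitable $\Xi_k$, and $\partial\Xi_k\to\partial q-\partial q_*$. Adding a step function to $q_*$, we arrange that $\partial q_*=\partial q$, so that $\partial\Xi_k\to0$.

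Now $b=\cS q_*+e-q_*$ is a step function with $\partial b=0$. By (H1), $A-1$ is invertible on $H^1(M,\R)$. So we can add to $q_*$ a step function in $\ker\partial$ to make $b$ trivial. This proves (1) and (2).

The classes $\zeta_k$ of the $\Xi_k$ satisfy
$$\zeta_{k+1}=A\zeta_k+o(1),\qquad \mathrm{dist}(\zeta_k,H^1(M,\R))\to0,\qquad \theta^{-k}\zeta_k\to[h].$$
As $\theta$ is a simple eigenvalue, there is an invariant rational splitting $H^1(M,\R)=W\oplus W'$, where $W$ corresponds to the Galois conjugates of $\theta$. By (H1), $A$ is hyperbolic on $W'$. Hence the $W'$-component of $\zeta_k$ is $A^kw+o(1)$, for some $w$ in the unstable subspace of $W'$.

If $\langle h,\delta\rangle\neq0$, then $|\langle\zeta_k,\delta\rangle|\to\infty$. Otherwise $\delta$ annihilates $W$, by Galois conjugation, and $\langle\zeta_k,\delta\rangle=\langle A^kw,\delta\rangle+o(1)$. The sequence $\langle A^kw,\delta\rangle$ is either zero or of the form
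$$k^dz_1^k\Big(\sum_jc_j(z_j/z_1)^k+o(1)\Big),$$
with $c_j\neq0$ and distinct eigenvalues $z_j$ of the same modulus $>1$. By torsion-freeness, $((z_j/z_1)^k)_j$ equidistributes in a connected torus, where a non-zero trigonometric polynomial vanishes only on a null set. So in the second case the modulus tends to infinity along a set of density one. A diagonal argument over $\delta$ gives (3).
\end{proof}

\subsection{The twisted flows}\label{ss.twisted}

Let $\varrho,\alpha$ be real functions on $I$ with $\inf\varrho>0$. Denote by $\cH(\varrho,\alpha)$ the Hilbert space of functions $f$ on $I\times\R$ such that
$$f(x,y+\varrho(x))=e^{-i\alpha(x)}f(Tx,y),$$
with the $L^2$ norm on $\{0\leq y<\varrho(x)\}$. It carries the unitary flow $V_tf(x,y)=f(x,y+t)$. The special flow corresponds to $\cH(r,0)$, and the linear flow to $\cH(h,0)$. We use three unitary maps:
\begin{itemize}
\item multiplication by $e^{-isy}$, from $\cH(\varrho,\alpha)$ to $\cH(\varrho,\alpha+s\varrho)$, which translates spectral measures by $-s$;
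\item $\cR f(x,y)=f(x/\theta,\theta y)$, from $\cH(\varrho,\alpha)$ to $\cH(D\varrho,\cS\alpha)$, which satisfies $\cR V_{\theta t}=V_t\cR$;
\item the \emph{gauge change} $f\mapsto e^{-iv}f$, for $v$ constant on each prong, from $\cH(\varrho,\alpha+v\circ T-v)$ to $\cH(\varrho,\alpha)$.
\end{itemize}
For $\chi\in C_c^\infty(\R)$ we put $\chi*f=\int\chi(t)V_tf\,dt$ and $\widehat\chi(z)=\int\chi(t)e^{izt}dt$.

\subsection{The operators $L_\lambda$}\label{ss.operators}

Let $\cB$ be the space of distributions $F=\partial_yP$ on the rectangles $I_a\times[0,h_a]$, where $P\in W^{1,1}(I_a;C[0,h_a])$ and $P(x,0)=0$. We set
$$\|F\|_\cB=\int_I\Big(\sup_y|P|+\sup_y|\partial_xP|\Big)dx,\qquad P^+(x)=P(x,h(x)),\qquad |F|=\int_I|P^+|.$$
This is a Banach space, and $\|P\|_\infty\leq C\|F\|_\cB$.

Given $\alpha$, we extend $F$ to $I\times\R$ by the rule defining $\cH(h,\alpha)$. Then $\chi*F$ belongs to $\cH(h,\alpha)$. For $0\leq y<h(x)$ it is the finite sum
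\begin{equation}\label{e.conv}
\chi*F(x,y)=\sum_ne^{-i\alpha^{(n)}(x)}\int_0^{h(T^nx)}\chi\big(h^{(n)}(x)+t-y\big)\,d_tP(T^nx,t),
\end{equation}
where each integral is $O(\|P\|_\infty)$ by integration by parts. We denote its norm by $\|\chi*F\|_\alpha$.

Suppose that $\alpha\in\R\,\Lambda\circ T+W^{1,1}$. Then $\theta^{1/2}\cR$ induces a bounded operator $L(\alpha)$ on $\cB$. Indeed, for $x\in I_a$ put $y_i=h^{(i)}(x/\theta)$ and $w_i(x)=e^{-i\alpha^{(i)}(x/\theta)}$. For $y_i\leq\theta y\leq y_{i+1}$, the primitive of $L(\alpha)F$ is
\begin{equation}\label{e.L}
\theta^{-1/2}\Big(\sum_{j<i}w_j(x)P^+(\kappa_{a,j}x)+w_i(x)P(\kappa_{a,i}x,\theta y-y_i)\Big).
\end{equation}
As $i<N_a$, the weights involve $\Lambda$ only outside $I/\theta$, so they belong to $W^{1,1}$.

Gauge changes are isometries of $\cB$, and $L(\alpha+v\circ T-v)=e^{iv}L(\alpha)e^{-iv}$. By Lemma~\ref{l.roof}(1), the flow on $\cH(h,\lambda\psi)$ is self-similar, with renormalization operator
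$$L_\lambda=e^{-i\lambda u}L(\lambda\psi).$$
By \eqref{e.L}, $\lambda\mapsto L_\lambda$ extends to an entire family of bounded operators.

\begin{lemma}\label{l.LY}
Let $G$ be a product of $m$ gauge changes and $m$ operators $L(\lambda\psi+\Xi)$, where the $\Xi$ are step functions and the $\lambda$ lie in a fixed bounded interval. Then
\begin{align}
\|GF\|_\cB&\leq C\theta^{-m/2}\|F\|_\cB+C_m|F|,\label{e.LY1}\\
|GF|&\leq C\theta^{-m/2}\|F\|_\cB+C\sum_{\chi\in X_m}\|\chi*GF\|_\alpha\label{e.LY2}
\end{align}
for every $\alpha$. Here $X_m\subset C_c^\infty(\R)$ is a finite set depending only on $m$, the constant $C$ depends only on the interval, and $C_m$ depends also on $m$.
\end{lemma}

\begin{proof}
The operator $G$ is given by \eqref{e.L} for $\varphi^m$. Its weights have modulus one. They are products of one-step weights composed with contractions of ratios $1,\theta^{-1},\theta^{-2},\dots$, so their Lipschitz constants are bounded independently of $m$.

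Differentiate \eqref{e.L} in $x$. The terms containing $\partial_xP$ contribute at most $\theta^{-m/2}\|F\|_\cB$, since the images of the branches partition $I$. The other terms in $\|GF\|_\cB$ contain either $P^+$, or the single last summand. They contribute at most $C_m|F|+C\theta^{-m/2}\|P\|_\infty$. This gives \eqref{e.LY1}.

The formula for $G$ cuts $[0,h_a]$ into subintervals. Choose $\chi_a\in C_c^\infty(0,h_a)$ equal to $1$ except on the first and last of them, where it is monotone. The primitive $\widetilde P$ of $GF$ oscillates by at most $2\theta^{-m/2}\|P\|_\infty$ on each subinterval. Integrating by parts,
$$\big|\widetilde P^+(x)-(\chi_a*GF)(x,0)\big|\leq C\theta^{-m/2}\|P\|_\infty\qquad(x\in I_a).$$
By the Sobolev inequality in $y$, the $L^2(I_a)$ norm of $(\chi_a*GF)(\cdot,0)$ is at most $C(\|\chi_a*GF\|_\alpha+\|\chi_a'*GF\|_\alpha)$. This gives \eqref{e.LY2}.
\end{proof}

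The unit ball of $\cB$ is totally bounded for the seminorm $|\cdot|$, by Helly's theorem. Together with \eqref{e.LY1}, this is the hypothesis of Hennion's theorem~\cite{H}: the essential spectral radius of $L_\lambda$, $\lambda\in\R$, is at most $\theta^{-1/2}$.

Let $\rho\in(\theta^{-1/2},1)$ be such that $L_\lambda$ has no eigenvalue of modulus $\rho$. We denote by $\Pi_\lambda$ the spectral projection for $\{|z|>\rho\}$ and by $E_\lambda$ its range, which has finite dimension. We give $E_\lambda\otimes\overline{E_\lambda}$ the projective norm, and define linear forms on it by
$$B_\lambda(F\otimes\overline{F'};\chi)=\langle\chi*F,\chi*F'\rangle_{\cH(h,\lambda\psi)} .$$

\begin{definition}
A tensor $Q\in E_\lambda\otimes\overline{E_\lambda}$ is \emph{flat} if $B_\lambda(Q;\chi)=\|\chi\|_2^2$ for all $\chi\in C_c^\infty(\R)$.
\end{definition}

\begin{lemma}\label{l.flat}
If there is a flat tensor at $\lambda$, then $\cH(h,\lambda\psi)$ has a non-zero vector with absolutely continuous spectral measure.
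\end{lemma}

\begin{proof}
Write $Q=\sum F_j\otimes\overline{F_j'}$ and take $\chi\neq0$. By polarization,
$$\sum_j\langle V_t(\chi*F_j),\chi*F_j'\rangle=\int\chi(y-t)\overline{\chi(y)}\,dy .$$
The right side is the Fourier transform of a non-zero absolutely continuous measure. So the spectrum is not singular.
\end{proof}

\subsection{Comparison with the flat time}\label{ss.compare}

In this subsection and the next, the pair $(\varrho,\alpha)$ is either $(r,0)$, or $(h,\lambda_0\psi)$ for some $\lambda_0\in\R$. For $s\in\R$ and $f\in\cH(\varrho,\alpha)$, put
$$\alpha_k^s=\cS^k(\alpha+s\varrho),\qquad f_k^s=\theta^{k/2}\cR^k(e^{-isy}f)\in\cH(D^k\varrho,\alpha_k^s).$$
If $\sigma$ is the spectral measure of $f$, then
\begin{equation}\label{e.local}
\|\chi*f_k^s\|^2=\theta^k\!\int|\widehat\chi(\theta^k(s'-s))|^2d\sigma(s'),\qquad
\int_\R\|\chi*f_k^s\|^2ds=2\pi\|\chi\|_2^2\|f\|^2 .
\end{equation}

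Call $g\in\cH(\varrho,\alpha)$ \emph{regular} if it is smooth and compactly supported in each of the open sets $\{x\in I_a,\ 0<y<\varrho(x)\}$. Regular vectors are dense. To such a $g$ we attach
$$F_0^s(x,y)=\frac1{h(x)}\int_0^{\varrho(x)}g(x,t)e^{-ist}dt,\qquad F_{k+1}^s=L(\alpha_k^s)F_k^s\in\cB .$$

\begin{lemma}\label{l.compare}
For regular $g$ and $\chi\in C_c^\infty(\R)$,
$$\int_\R\big(\|\chi*F_k^s\|_{\alpha_k^s}-\|\chi*g_k^s\|\big)^2ds\longrightarrow0 .$$
\end{lemma}

\begin{proof}
Put $x'=x/\theta^k$. The definitions give
\begin{align*}
\chi*g_k^s(x,y)&=\theta^{-k/2}\int g(x',t)\,\chi(\theta^{-k}t-y)\,e^{-ist}dt,\\
\chi*F_k^s(x,y)&=\theta^{-k/2}\int g(x',t)\,\chi^\sharp(t)\,e^{-ist}dt .
\end{align*}
Here, for $\varrho^{(n)}(x')\leq t<\varrho^{(n+1)}(x')$, the number $\chi^\sharp(t)$ is the mean of $\chi(\theta^{-k}\cdot-y)$ over $[h^{(n)}(x'),h^{(n+1)}(x')]$. For $0\leq y\leq\max h$, only indices $|n|\leq C\theta^k$ occur. By Plancherel's formula in $s$,
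$$\int|\chi*F_k^s-\chi*g_k^s|^2(x,y)\,ds\leq C\min\big(1,\theta^{-k}+\Delta_k(x)\big)^2,$$
where $\Delta_k(x)=\theta^{-k}\max_{|n|\leq C\theta^k}|(\varrho-h)^{(n)}(x')|$.

We check that $\Delta_k\to0$ in $L^1(I)$. Since $T$ is ergodic and $\int(\varrho-h)=0$, we can write $\varrho-h=b\circ T-b+\epsilon$, with $b$ bounded and $\|\epsilon\|_1$ arbitrarily small. The sets $T^n(I/\theta^k)$, $|n|\leq C\theta^k$, have bounded overlap. Hence $\int\Delta_k\leq C\theta^{-k}\|b\|_\infty+C\|\epsilon\|_1$.

It remains to compare the domains $\{y<h\}$ and $\{y<D^k\varrho\}$ of the two norms. Their symmetric difference has measure $\|D^k\varrho-h\|_1\to0$, and $\int|\chi*g_k^s(x,y)|^2ds\leq2\pi\|g\|_\infty^2\|\chi\|_2^2$ at every point.
\end{proof}

\subsection{Magnification of a spectral measure}\label{ss.magnify}

\begin{proposition}\label{p.magnify}
Let $f\neq0$ be a Rajchman vector of $\cH(\varrho,\alpha)$, with spectral measure $\sigma$. If $(\varrho,\alpha)=(r,0)$, let $\lambda$ be any point of the support of $\sigma$. If $(\varrho,\alpha)=(h,\lambda_0\psi)$, let $\lambda=\lambda_0$.

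Then, for each allowed choice of $\rho$, there is a flat tensor at $\lambda$ of norm at most $C_0^2\|\Pi_\lambda\|^2$. The constant $C_0$ depends only on $\varphi$, $r$ and an upper bound for $|\lambda|$.
\end{proposition}

\begin{proof}
In both cases, up to a trivial step function,
\begin{equation}\label{e.alpha}
\alpha_k^s=\lambda(s)\psi+s\,\Xi_k+s\,\varepsilon_k .
\end{equation}
In the first case $\lambda(s)=s$, and this is Lemma~\ref{l.roof}. In the second case we take $\lambda(s)=\lambda_0$, $\Xi_k=\theta^kh$ and $\varepsilon_k=0$; property (3) of that lemma is then clear. Choose $s_0$ in the support of $\sigma$ with $\lambda(s_0)=\lambda$. Limits in $k$ are taken along $K$.

\smallskip
\emph{Step 1: selection of the frequencies.}
Let $\xi_k(s)$ be the class of $s\,\Xi_k$ in the torus $\mathbb T=H^1(M-\Sigma,\R/2\pi\Z)$. Let $\mathbb T_0\subset\mathbb T$ be the annihilator of the group of cycles $\delta$ with $\langle\Xi_k,\delta\rangle\to0$.

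Fix $\eta\in(0,1)$. Take continuous functions $\beta\geq0$ on $\R$ and $\gamma\geq0$ on $\mathbb T$, supported within distance $\eta$ of $s_0$ and of $0$ respectively, and positive at these points. Normalize them so that $2\pi\int\beta\,d\sigma\int_{\mathbb T_0}\gamma=1$, and put
$$d\mu_k(s)=\beta(s)\gamma(\xi_k(s))\,ds .$$
We claim that, for every $j\in\Z$ and every $\chi$,
\begin{equation}\label{e.equi}
\int\|\chi*f_{k+j}^s\|^2d\mu_k(s)\longrightarrow\|\chi\|_2^2 .
\end{equation}
By \eqref{e.local}, the left side is
$$\int|\widehat\chi(z)|^2\int\beta(s'-z\theta^{-k-j})\,\gamma\big(\xi_k(s'-z\theta^{-k-j})\big)\,d\sigma(s')\,dz .$$
Replace $\gamma$ by the character of $\mathbb T$ given by a cycle $\delta$. If $\langle\Xi_k,\delta\rangle\to0$, the inner integral tends to $\int\beta\,d\sigma$. Otherwise $|\langle\Xi_k,\delta\rangle|\to\infty$, and it tends to $0$ because $f$ is a Rajchman vector. Uniform approximation of $\gamma$ and dominated convergence give \eqref{e.equi}.

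The densities of the $\mu_k$ are bounded by a constant $W$ depending on $\eta$. Choose a regular $g$ with $2\pi W\|f-g\|^2\leq\eta^2$, and let $F_l^s$ be attached to it. By \eqref{e.local}, \eqref{e.equi} and Lemma~\ref{l.compare},
\begin{equation}\label{e.weak}
\limsup_k\Big|\Big(\int\|\chi*F_{k+j}^s\|_{\alpha^s_{k+j}}^2d\mu_k\Big)^{1/2}-\|\chi\|_2\Big|\leq\eta\|\chi\|_2 .
\end{equation}

\smallskip
\emph{Step 2: a bound in $\cB$, uniform in $\eta$.}
By \eqref{e.alpha}, for $|s-s_0|\leq1$ the operator $L(\alpha_l^s)$ differs from one allowed in Lemma~\ref{l.LY} by $o(1)$ in norm as $l\to\infty$. Use \eqref{e.LY1} with a large length $m$, and then \eqref{e.LY2} with a length $n$ large compared with $C_m$. For all large $l$ we obtain
$$\|F^s_{l+n+m}\|_\cB\leq\tfrac14\|F^s_{l+n}\|_\cB+\tfrac14\|F^s_l\|_\cB+C\sum_{\chi\in X_n}\|\chi*F^s_{l+n}\|_{\alpha^s_{l+n}} .$$
The numbers $m,n,C$ depend only on $\varphi$, $r$ and a bound for $|\lambda|$.

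Let $a_{k,l}$ and $b_{k,l}$ be the $L^2(\mu_k)$ norms of $\|F_l^s\|_\cB$ and of $\sum_{X_n}\|\chi*F_l^s\|_{\alpha_l^s}$. Iterating the last inequality gives, with $\vartheta=2^{-1/(m+n)}$,
$$a_{k,l}\leq C'\vartheta^l+C\sum_{i\leq l}\vartheta^{l-i}b_{k,i},$$
where $C'$ may depend on $\eta$ and $g$ but not on $k$ or $l$. For fixed $\eta$ and $g$, the $b_{k,i}$ are uniformly bounded, by \eqref{e.local} and Lemma~\ref{l.compare}. For each $j$, \eqref{e.weak} gives $\limsup_kb_{k,k+j}\leq2\sum_{X_n}\|\chi\|_2$. Therefore
\begin{equation}\label{e.strong}
\limsup_k a_{k,k+j}\leq C_0\qquad(j\in\Z),
\end{equation}
with $C_0$ as in the statement. In particular $C_0$ is independent of $\eta$ and $j$.

\smallskip
\emph{Step 3: passage to the limit.}
Let $s$ be in the support of $\mu_k$. Then $\xi_k(s)$ is $\eta$-close to $0$. By \eqref{e.alpha}, there is $v=v_k^s$, constant on each prong and measurable in $s$, such that
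$$\alpha_k^s=\lambda\psi+v\circ T-v+\nu$$
modulo step functions with values in $2\pi\Z$. Here $\nu$ has size $O(\eta)+o(1)$ in $\R\,\Lambda\circ T+W^{1,1}$.

Fix $j\geq0$ and put $H^s=L_\lambda^j(e^{-iv}F_k^s)$. Formulas \eqref{e.conv} and \eqref{e.L} depend continuously on $\nu$, in operator norm. Hence both differences
$$\|H^s\|_\cB-\|F_{k+j}^s\|_\cB\qquad\text{and}\qquad\|\chi*H^s\|_{\lambda\psi}-\|\chi*F^s_{k+j}\|_{\alpha^s_{k+j}}$$
are $o(1)\|F_k^s\|_\cB$, uniformly in $s$, as $k\to\infty$ and then $\eta\to0$. Also $\|(1-\Pi_\lambda)H^s\|_\cB\leq C_\lambda\rho^j\|F_k^s\|_\cB$.

Consider the tensor
$$Q=\int\Pi_\lambda H^s\otimes\overline{\Pi_\lambda H^s}\,d\mu_k(s).$$
By \eqref{e.strong}, its norm is at most $C_0^2\|\Pi_\lambda\|^2+o(1)$. By \eqref{e.weak} and \eqref{e.strong},
$$B_\lambda(Q;\chi)^{1/2}=\|\chi\|_2+o(1)+O_\chi(\rho^j).$$
These tensors lie in a fixed finite-dimensional space. Take limit points as $k\to\infty$, then $\eta\to0$, then $j\to\infty$. The result is flat and satisfies the required bound.
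\end{proof}

\subsection{Continuation in the frequency}\label{ss.continue}

Let $\Omega$ be the set of $\lambda\in\R$ such that $\cH(h,\lambda\psi)$ has a non-zero Rajchman vector. By Lemma~\ref{l.flat} and the second case of Proposition~\ref{p.magnify}, $\lambda\in\Omega$ if and only if there is a flat tensor at $\lambda$. This holds for every allowed $\rho$.

\begin{proposition}\label{p.continue}
If $\Omega$ has an accumulation point in $\R$, then $\Omega=\R$.
\end{proposition}

\begin{proof}
Let $\lambda_1$ be an accumulation point, and choose $\rho$ allowed at $\lambda_1$. By analytic perturbation theory~\cite[Ch.~VII]{Kato}, there is an open interval $J\ni\lambda_1$ on which $\rho$ remains allowed, $\Pi_\lambda$ is analytic, and $E_\lambda$ has an analytic basis $(e_i(\lambda))$.

Each $\psi^{(n)}$ has finitely many logarithmic singularities. So $\lambda\mapsto e^{-i\lambda\psi^{(n)}}$ is analytic near the real axis, with values in $L^2(I)$. By \eqref{e.conv}, the functions
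$$b_{ij}(\lambda;\chi)=B_\lambda\big(e_i(\lambda)\otimes\overline{e_j(\lambda)};\chi\big)$$
are real-analytic on $J$. A point $\lambda\in J$ lies in $\Omega$ exactly when the linear system
\begin{equation}\label{e.system}
\sum_{i,j}Q_{ij}\,b_{ij}(\lambda;\chi)=\|\chi\|_2^2,\qquad\chi\in C_c^\infty(\R),
\end{equation}
has a solution.

The system has finitely many unknowns. So the maximal rank over $J$ of its matrix, and that of its augmented matrix, are each realized by one minor. Both ranks are therefore maximal outside a set $Z$ without accumulation points in $J$. Since $\Omega$ meets $J-Z$, the two maximal ranks are equal, and $J-Z\subset\Omega$.

By Proposition~\ref{p.magnify}, the solutions of \eqref{e.system} on $J-Z$ can be chosen locally bounded in $J$. Passing to the limit, we get solutions at the points of $Z$. Thus $J\subset\Omega$. The set of accumulation points of $\Omega$ is therefore open and closed, so it is $\R$, and it is contained in $\Omega$.
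\end{proof}

Suppose now that $\cH(r,0)$ has a non-zero Rajchman vector, with spectral measure $\sigma$. By the first case of Proposition~\ref{p.magnify}, the support of $\sigma$ is contained in $\Omega$. As $\sigma$ has no atom, $\Omega$ has an accumulation point, and so $0\in\Omega$. There is then a flat tensor at $0$. Lemma~\ref{l.flat}, applied to $\cH(h,0)$, yields Theorem~\ref{t.B}.

\section{Proof of Theorem~\ref{t.A}}

We must exclude Rajchman vectors for the linear flow. In Subsection~\ref{ss.array} we encode its correlations in an array satisfying conservation laws. In Subsection~\ref{ss.relation}, a F{\o}lner-type dimension count gives a linear relation between translates of this array. The relation is propagated by a property of interval exchanges analogous to the tree condition of~\cite{Tree}. We conclude in Subsection~\ref{ss.end}. Throughout, $(V_t)$ is the flow on $\cH(h,0)$.

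\subsection{The array of overlaps}\label{ss.array}

We regard each $I_a$ as an open interval of $\R$ through the coordinate $x$, so that $T$ translates it by some $\tau_a$. Let $\Gamma\subset\R$ be the group generated by the $h_a$. Let $d$ be its rank, and fix a norm $\|\cdot\|$ on $\Gamma\otimes\R\simeq\R^d$.

\begin{lemma}\label{l.tau}
There is a homomorphism $\tau:\Gamma\to\R$ with $\tau(h_a)=\tau_a$. The linear forms on $\Gamma\otimes\R$ given by $\tau$ and by the inclusion $\Gamma\subset\R$ are independent.
\end{lemma}

\begin{proof}
The vector $(-\tau_a,h_a)$ is the period of $\omega$ on a path which crosses $R_a$ and joins the origins of two prongs. The classes $\Re\omega,\Im\omega\in H^1(M,\Sigma,\R)$ are eigenvectors of an integer matrix, for the simple eigenvalues $\theta^{\pm1}$. By (H2) they are proportional to Galois conjugate vectors, so they vanish on the same integral classes. Hence $\tau$ is well defined.

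By minimality $\tau\neq0$. Finally $\sum|I_a|\tau_a=0$, whereas $\sum|I_a|h_a>0$.
\end{proof}

For $\delta\in\Gamma$, let $m(\delta;a,b)$ be the measure of the set of $x\in I_a$ whose orbit lies in $I_b$ at time $\delta$. Write $o(a)$ and $e(a)$ for the prongs containing $I_a$ and $TI_a$. For every prong $\pi$,
\begin{equation}\label{e.laws}
\begin{aligned}
\sum_{o(b)=\pi}m(\delta;a,b)&=\sum_{e(b)=\pi}m(\delta-h_b;a,b),\\
\sum_{o(a)=\pi}m(\delta;a,b)&=\sum_{e(a)=\pi}m(\delta+h_a;a,b).
\end{aligned}
\end{equation}
The first line counts in two ways the orbits from $I_a$ which end on $\pi$. The second counts the orbits which start on $\pi$ and end in $I_b$.

\begin{lemma}\label{l.support}
There are $c,C>0$ such that, if $m(\delta;a,b)\neq0$, then $|\tau(\delta)|\leq C$, $\|\delta\|\leq C(1+|\delta|)$, and $(I_a+\tau(\delta))\cap I_b$ has length at least $c/(1+|\delta|)$.
\end{lemma}

\begin{proof}
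We have $\delta=h^{(n)}(x)$ with $|n|\leq C|\delta|$, and $\tau(\delta)$ is the difference of the coordinates of $T^nx$ and $x$. This gives the first two bounds.

Take the least $k\geq0$ with $\theta^k\min h>|\delta|+\max h$. The itinerary from $x$ to $T^nx$ is read inside two consecutive rectangles $\varphi^{-k}R_{a'}$, $\varphi^{-k}R_{a''}$. It is therefore shared by an interval of length $\theta^{-k}|I_{a'}\cap T^{-1}I_{a''}|$, and there are finitely many pairs $(a',a'')$.
\end{proof}

\subsection{A linear relation between correlations}\label{ss.relation}

\begin{proposition}\label{p.relation}
There are finitely many non-zero times $t_j\in\Gamma$ and real numbers $c_j$ such that
$$m(\delta;a,b)=\sum_jc_j\,m(\delta+t_j;a,b)\qquad\text{whenever }-h_b<\delta<h_a .$$
\end{proposition}

\begin{proof}
Put $H=\max h$. We say that the triple $(\delta;a,b)$ \emph{starts} at $\delta-h_a$ and \emph{ends} at $\delta+h_b$.

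Fix a large constant $C_1$. For $S,R>0$ and $v\in\R$, let $N(v)$ be the set of $\gamma\in\Gamma$ with
$$0<\gamma\leq S,\qquad\|\gamma\|\leq R,\qquad|\tau(\gamma)|\leq C_1,\qquad|\tau(\gamma)+v|<\frac{c}{1+\gamma+H}.$$
Take $R$ large in terms of $S$. By Lemma~\ref{l.tau}, each interval of length $C_1$ in $(0,S]$ contains at least $c_1R^{d-2}$ elements $\gamma$ with $\|\gamma\|\leq R$ and $|\tau(\gamma)|\leq C_1$. Summing the lengths of the corresponding intervals of $v$, we get
$$\int\#N(v)\,dv\geq c_2R^{d-2}\log S .$$
Since $N(v)$ is empty for $|v|>C_1+c$, we can fix $v$ with $\#N(v)\geq c_3R^{d-2}\log S$. The constants $c_i>0$ here do not depend on $S$ or $R$.

Restrict the arrays $m(\cdot-\gamma;\cdot,\cdot)$, $\gamma\in N(v)$, to the triples which start at a time $\leq0$ and end at a time $\geq0$. By Lemma~\ref{l.support}, the restrictions are supported where $|\delta|\leq H$, $|\tau(\delta)|\leq C+C_1$ and $\|\delta\|\leq2R$. There are $O(R^{d-2})$ such triples, with a constant independent of $S$. For large $S$ there is thus a non-trivial combination
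$$Y(\delta;a,b)=\sum_{\gamma\in N(v)}y_\gamma\,m(\delta-\gamma;a,b)$$
which vanishes on all triples starting at a time $\leq0$ and ending at a time $\geq0$. The array $Y$ satisfies \eqref{e.laws}. Let $\gamma_0$ be the least $\gamma$ with $y_\gamma\neq0$.

We claim that $Y$ vanishes on all triples which start at a time $\leq\gamma_0$ and end at a time $\geq0$. Only finitely many of them are in its support. If the claim fails, let $\delta_0\in(0,\gamma_0]$ be the earliest starting time among these. Fix prongs $\pi,\pi'$, and consider the matrix
$$Z_{ab}=Y(\delta_0+h_a;a,b),\qquad e(a)=\pi,\quad o(b)=\pi' .$$
By \eqref{e.laws}, its column sums and row sums are sums of values of $Y$ on triples $(\delta_0;a,b)$ and $(\delta_0+h_a-h_b;a,b)$. These triples start before $\delta_0$ and end after $0$. So all row and column sums vanish.

Suppose that $Z_{ab}\neq0$. Then $m(\delta_0+h_a-\gamma;a,b)\neq0$ for some $\gamma\in N(v)$ with $\gamma\geq\gamma_0$. By Lemma~\ref{l.support}, the interval $TI_a+\tau(\delta_0)-\tau(\gamma)$ meets $I_b$ in length at least $c/(1+\gamma+H)$. By the definition of $N(v)$, the interval $TI_a+\tau(\delta_0)+v$ still meets $I_b$.

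This last translation does not depend on $\gamma$. The intervals $TI_a$ with $e(a)=\pi$ are disjoint, and so are the $I_b$ with $o(b)=\pi'$. The intersection graph of two families of disjoint open intervals is a forest. A matrix supported on the edges of a forest, with zero row and column sums, is zero, as one sees by removing leaves. Hence $Z=0$ for all $\pi,\pi'$. This contradicts the choice of $\delta_0$, and proves the claim.

In particular $Y(\delta+\gamma_0;a,b)=0$ for $-h_b<\delta<h_a$. This is the required relation, with times $\gamma_0-\gamma$ and coefficients $-y_\gamma/y_{\gamma_0}$, for $\gamma>\gamma_0$.
\end{proof}

\subsection{End of the proof}\label{ss.end}

Let $F,F'\in L^2(M)$ depend only on the height in each rectangle, say $F=F_a(y)$ and $F'=F'_a(y)$ on $R_a$. Extend $F_a,F_a'$ by zero outside $[0,h_a]$. For $t\in\Gamma$,
$$\langle V_tF,F'\rangle=\sum_{\delta,a,b}m(\delta+t;a,b)\int F_b(y-\delta)\overline{F'_a(y)}\,dy .$$
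The integral vanishes unless $-h_b<\delta<h_a$. So Proposition~\ref{p.relation} gives
$$\langle F,F'\rangle=\sum_jc_j\langle V_{t_j}F,F'\rangle .$$

Conjugating by $\varphi^k$, the same identity holds with times $\theta^kt_j$, for functions depending only on the height in each $\varphi^{-k}R_a$. These spaces of functions increase with $k$, and their union is dense. Therefore
$$\sum_jc_jV_{\theta^kt_j}\longrightarrow\mathrm{Id}$$
in the weak operator topology. For a Rajchman vector $f$ of the linear flow, this gives $\|f\|^2=0$.

The linear flow thus has singular spectrum, and Theorem~\ref{t.B} gives part (1) of Theorem~\ref{t.A}. Part (2) follows from part (1) and Appendix~\ref{a.roof}. \qed

\appendix
\section{The roof of a smooth flow}\label{a.roof}

We check that a smooth flow of periodic type has an admissible roof. The computation is classical; see for instance~\cite{FU}.

Take for $\Sigma$ the set of saddles. Each prong enters one of the four sectors at its origin. Slide the prongs slightly along the leaves, to obtain smooth arcs transverse to the flow, each starting on the outgoing separatrix which bounds its sector. In the coordinate given by the transverse measure, the return map is still $T$.

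The return time is bounded below. It is smooth on each $I_a$, up to the endpoints, except where $Tx$ approaches the origin $p$ of a prong. There the orbit passes once near the saddle $p$.

By the Morse lemma, there are coordinates $(\xi,\zeta)$ near $p$ in which the local Hamiltonian is $\xi\zeta$. Write the area form as $w(\xi,\zeta)\,|d\xi\wedge d\zeta|$ with $w>0$. The orbit with $\xi\zeta=\epsilon>0$ crosses the square $[0,\ell]^2$ in time
$$\int_{\epsilon/\ell}^{\ell}w(\xi,\epsilon/\xi)\,\frac{d\xi}{\xi}.$$
Write $w=w(0,0)+\xi w_1+\zeta w_2$ with $w_1,w_2$ smooth. The first term contributes $-w(0,0)\log\epsilon$ plus a constant. The second contributes $\int_{\epsilon/\ell}^\ell w_1(\xi,\epsilon/\xi)\,d\xi$, whose derivative in $\epsilon$ is $O(|\log\epsilon|)$, so it is absolutely continuous up to $0$. The third is symmetric to the second.

The same holds in the other three sectors. Since $\epsilon=|Tx|$, the roof is admissible, with $C_p=w(0,0)$.

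\end{document}
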